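\documentclass[a4paper]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{con}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Sp}{\mathbb S^3}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\title{Existence and uniqueness for the prescribed cross curvature problem\\ in a uniform neighbourhood of the round metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every metric on the three-sphere that is $C^0$-close to the round one is the cross curvature of exactly one metric. Hamilton's conjecture therefore holds in an $H^s$-neighbourhood of the round metric when $s>\frac32$, and we show that it fails in every such neighbourhood when $s\le\frac32$. We also find cross curvatures shared by arbitrarily many non-isometric metrics and by uncountably many distinct ones.
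\end{abstract}

\tableofcontents

\section{Introduction}

Consider a Riemannian metric $g$ on a three-dimensional manifold, and denote by $\mathcal E(g)$ the $(1,1)$-tensor field corresponding to $\Ric(g)-\frac12S(g)g$. When $\mathcal E(g)$ is invertible, the \emph{cross curvature} of $g$ is
\[
X(g)=\det(\mathcal E(g))\,g(\mathcal E(g)^{-1}\cdot,\cdot).
\]
Chow--Hamilton~\cite{CH} used this tensor field to define a flow of negatively curved metrics. The \emph{prescribed cross curvature problem} asks for the metrics $g$ that satisfy
\begin{equation}\label{PXC}
X(g)=Y
\end{equation}
with $Y$ given. Its study on the sphere has been guided by a conjecture of Hamilton's, recorded in Gkigkitzis's thesis~\cite{G}. (We know that thesis only through the account in~\cite{BP}.)

\begin{con}\label{conj}
For every positive-definite symmetric $(0,2)$-tensor field $Y$ on $\Sp$, equation~\eqref{PXC} has exactly one solution.
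\end{con}

Gkigkitzis verified this statement with both $Y$ and $g$ restricted to be left-invariant on $SU(2)$. The work closest to ours is that of Buttsworth--Pulemotov~\cite{BP}. They solved~\eqref{PXC} when $Y$ is close to the unit round metric $g_0$ in $H^k$ with $k\ge5$, and also for $SO(3)$-invariant and diagonal $SO(2)\times SO(2)$-invariant~$Y$. In addition, they disproved the uniqueness assertion by finding a $Y$ with three solutions, which fall into two isometry classes. These results do not give uniqueness among all metrics for any $Y$, including $Y=g_0$. For the Ricci curvature of the round sphere, the corresponding uniqueness theorem is classical; see~\cite{Ham,DeK}.

Our main result, Theorem~\ref{thm_main}, establishes both assertions of Conjecture~\ref{conj} whenever
\[
(1-\epsilon)g_0\le Y\le(1+\epsilon)g_0,
\]
where $\epsilon>0$ is an absolute constant. Nothing is required of the derivatives of $Y$, and uniqueness holds among all metrics on~$\Sp$. In Section~\ref{sec_YM}, we identify solutions to~\eqref{PXC} with Yang--Mills connections whose curvature has positive determinant. Section~\ref{sec_local} contains local estimates for such connections. In Section~\ref{sec_round}, we derive an integral identity which shows that $X(g)=g_0$ forces $g=g_0$. The main result is proved in Section~\ref{sec_main}.

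The last two sections concern non-uniqueness. Theorem~\ref{thm_many} produces tensor fields $Y$, as close to $g_0$ in $H^{3/2}$ as we please, with arbitrarily many non-isometric solutions. Thus, the conjecture holds in an $H^s$-neighbourhood of $g_0$ if and only if $s>\frac32$. Theorem~\ref{thm_circle} shows that a certain ellipsoid in $\mathbb R^4$ shares its cross curvature with uncountably many metrics. Our constant $\epsilon$ comes from a compactness argument and is not explicit. We do not decide whether one $Y$ can have infinitely many pairwise non-isometric solutions.

All metrics below, including $Y$, are smooth.

\section{Cross curvature and Yang--Mills connections}\label{sec_YM}

Let $V$ be the trivial oriented Euclidean bundle $\Sp\times\mathbb R^3$. By a connection we mean a metric connection on~$V$. Since $T\Sp$ is trivial, every Levi-Civita connection defines one up to gauge equivalence. We identify $\mathfrak{so}(3)$ with $\mathbb R^3$ by the cross product. The curvature $F$ of a connection $A$ is then a $V$-valued 2-form, and the curvature of $A+a$ is $F+d_Aa+a\times a$, where $(a\times a)(u,v)=a(u)\times a(v)$. Given a metric~$Y$, set
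\[
B=-*_YF:T\Sp\to V,\qquad E_Y(A)=\int_{\Sp}|F|_Y^2\,d\mu(Y).
\]
The critical points of $E_Y$ are the \emph{Yang--Mills connections}, characterised by $d_AB=0$. The Bianchi identity reads $d_A*_YB=0$. We call $A$ \emph{positive} if $\det B>0$ everywhere.

The idea of using $B$ as a coframe comes from the physics literature on three-dimensional Yang--Mills theory; see~\cite{Lun,DP}. In our setting, it gives the following.

\begin{proposition}\label{prop_YM}
The formula $g=\langle B\cdot,B\cdot\rangle$ defines a bijection from the gauge classes of positive Yang--Mills connections on $(\Sp,Y)$ to the solutions of~\eqref{PXC}. Its inverse takes $g$ to its Levi-Civita connection. Every solution has positive sectional curvature, and
\begin{equation}\label{energy}
\int_{\Sp}S(g)\,d\mu(g)=2E_Y(A).
\end{equation}
\end{proposition}

\begin{proof}
Let $(i,j,k)$ run over the even permutations of $\{1,2,3\}$. Suppose that a positively oriented $g$-orthonormal basis $\{e_i\}$ diagonalises the curvature of $g$, with $\lambda_k$ the sectional curvature of $e_i\wedge e_j$. Then $X(g)$ is diagonal with $X(g)(e_k,e_k)=\lambda_i\lambda_j$, and the Levi-Civita connection has $F(e_i,e_j)=-\lambda_ke_k$.

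If $X(g)=Y$, the $\lambda_k$ all have one sign, which is positive by the Cartan--Hadamard theorem. The vectors $v_k=e_k/\sqrt{\lambda_i\lambda_j}$ are $Y$-orthonormal, and $Bv_k=-F(v_i,v_j)=v_k$. Thus, $B$ is the identity, and $d_AB$ is the torsion, which vanishes.

Conversely, let $A$ be a positive Yang--Mills connection. Its pull-back by $B$ is compatible with $g=\langle B\cdot,B\cdot\rangle$ and torsion-free, so it is the Levi-Civita connection of~$g$. Choose a positively oriented $Y$-orthonormal basis $\{v_i\}$ and numbers $b_i>0$ such that the vectors $e_i=v_i/b_i$ are $g$-orthonormal. Then $F(e_i,e_j)=-\lambda_ke_k$ with $\lambda_k=b_k/(b_ib_j)$. It follows that $X(g)(e_k,e_k)=b_k^{-2}=Y(e_k,e_k)$. Finally, $\sum b_k^2\,d\mu(Y)=\sum\lambda_k\,d\mu(g)$, which is~\eqref{energy}.
\end{proof}

We will use three standard facts, with connections of class $H^1$ and gauge transformations of class~$H^2$. See~\cite{Uh,We} for all three, \cite{Mo} for analyticity, and \cite[Section~4.2]{DK} for the last sentence of (G3).
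\begin{enumerate}
\item[(G1)] There is $\epsilon_0>0$ such that every connection on the Euclidean unit ball with $\|F\|_{L^2}^2\le2\epsilon_0$ has a gauge in which $\|A\|_{H^1}\le C$. A sequence of connections on $\Sp$, or on balls exhausting $\mathbb R^3$, with curvatures bounded in $L^2$ has a subsequence that converges weakly in $H^1_{\rm loc}$ modulo gauge.
\item[(G2)] A weak Yang--Mills connection is gauge equivalent to a smooth one. If $Y$ is real-analytic, then the connection is real-analytic in local Coulomb gauges.
\item[(G3)] If $A_n\to A$ weakly in $H^1$ on $\Sp$, then for large $n$ one can change gauge so that $A_n=A+a_n$, $d_A^*a_n=0$ and $a_n\to0$ weakly in~$H^1$. If the stabiliser of $A$ is trivial, distinct $H^1$-small elements of $\ker d_A^*$ give gauge inequivalent connections.
\end{enumerate}
Gauge transformations can be approximated in $H^2$ by smooth ones. Hence, when Yang--Mills connections converge modulo gauge, we may always work with smooth representatives that converge.

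Let $A_0$ be the Levi-Civita connection of $g_0$. Write $d_0=d_{A_0}$ and $\mathfrak S=\{a\in H^1\,|\,d_0^*a=0\}$. Identifying $V$ with $T\Sp$, we regard each $a$ as an endomorphism field, with $I$ the identity. The next lemma is well known; cf.~\cite{BL,Sm}.

\begin{lemma}\label{lem_Hess}
A Yang--Mills connection on $(\Sp,g_0)$ with $\det B\equiv0$ is flat. The Hessian of $E_{g_0}$ at $A_0$ is nondegenerate on $\mathfrak S$ and positive-definite on the $L^2$-orthogonal complement of $I$ in~$\mathfrak S$.
\end{lemma}

\begin{proof}
Put $c(a)=-\langle F,a\times a\rangle$. The Weitzenb\"ock formula on $(\Sp,g_0)$ is
\[
\|d_Aa\|_{L^2}^2+\|d_A^*a\|_{L^2}^2=\int_{\Sp}\big(|\nabla^Aa|^2+2|a|^2-2c(a)\big)\,d\mu(g_0).
\]
Since $c(B)=3\det B$, the first assertion follows by taking $a=B$.

The coefficient of $t^2$ in $E_{g_0}(A_0+ta)$ is $q(a)=\int(|d_0a|^2-2c(a))$, where $2c(a)=(\tr a)^2-\tr(a^2)$. Therefore, $q(a)+\|d_0^*a\|^2_{L^2}$ is the quadratic form of the operator that acts as $\nabla^*\nabla-2$, $\nabla^*\nabla$ and $\nabla^*\nabla+4$ on the scalar, skew-symmetric and traceless symmetric parts of~$a$. The scalar Laplacian has eigenvalues $0,3,8,\ldots$, and there are no nonzero parallel 2-forms. So this operator is invertible, and its negative space is spanned by~$I$. It remains to note that the image of $d_0$ lies in the null space of $q$ by gauge invariance.
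\end{proof}

\section{Local properties}\label{sec_local}

In local coordinates, let $\sigma=\sqrt{\det Y}\,Y^{-1}$. For a constant $\xi\in\mathbb R^3$, view the 1-form $v=\langle\xi,B\rangle$ as a Euclidean vector field. The Yang--Mills equation and the Bianchi identity give
\begin{equation}\label{divcurl}
|\curl v|+|\dv(\sigma v)|\le C|\xi||A||B|.
\end{equation}
No derivatives of $Y$ occur on the right-hand side. We write $D_r$ for the Euclidean ball of radius $r$ about~0.

\subsection{Estimates}

\begin{lemma}\label{lem_L12}
There is $\eta_0>0$ such that, if $|\sigma-I|\le\eta_0$ on $D_1$ and $A$ is a smooth Yang--Mills connection with $\|A\|_{H^1(D_1)}\le\Lambda$, then $\|B\|_{L^{12}(D_{1/2})}\le C(\Lambda)$.
\end{lemma}

\begin{proof}
A compactly supported vector field satisfies $w=\Delta^{-1}(\nabla\dv w-\curl\curl w)$. For $p\in\{3,6,12\}$ and $\frac1q=\frac1p+\frac13$, the Calder\'on--Zygmund and Sobolev inequalities yield
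\[
\|w\|_{L^p}\le C\big(\|\curl w\|_{L^q}+\|\dv(\sigma w)\|_{L^q}+\eta_0\|w\|_{L^p}\big).
\]
Absorb the last term and take $w=\chi v$ with $\chi$ a cut-off function. By~\eqref{divcurl}, $\|\chi B\|_{L^p}$ is controlled by the $L^q$-norm of $(1+|A|)|B|$ on the support of~$\chi$. We start with bounds for $A$ in $L^6$ and $B$ in $L^2$. Three applications on shrinking balls bound $B$ in $L^3$, $L^6$ and~$L^{12}$.
\end{proof}

Uniform closeness of $\sigma$ to $I$ gives no pointwise bound on~$B$. Nevertheless, it prevents components of $B$ from vanishing. The proof is a Campanato iteration, similar in spirit to the transformation theorem of~\cite{CN}. Denote by $v_r$ the mean of $v$ over $D_r$, with $v_0=v(0)$.

\begin{lemma}\label{lem_nonzero}
There is $\eta\in(0,\eta_0]$ with the following property. Let $v$ and $\sigma$ be smooth on $\overline D_1$. If $|\sigma-I|\le\eta$, $v_1\ne0$ and
\[
\|v-v_1\|_{L^2(D_1)}+\|\curl v\|_{L^4(D_1)}+\|\dv(\sigma v)\|_{L^4(D_1)}\le\eta|v_1|,
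\]
then $v_r\ne0$ for every $r\in[0,1]$.
\end{lemma}

\begin{proof}
Let $e(r)$ be the root mean square of $v-v_r$ on $D_r$, and let $\mathbf 1$ be the indicator function of~$D_r$. Define
\[
w=\Delta^{-1}\big(\nabla\dv(\mathbf 1(I-\sigma)v)+\nabla(\mathbf 1\dv(\sigma v))-\curl(\mathbf 1\curl v)\big).
\]
The root mean square of $w$ on $D_r$ is at most $C\eta(|v_r|+e(r)+r^{1/4}|v_1|)$, and $v-w$ is harmonic on~$D_r$. The gradient estimate for harmonic functions gives
\begin{equation}\label{decay}
e(\theta r)\le C\theta e(r)+C\theta^{-3/2}\eta\big(|v_r|+e(r)+r^{1/4}|v_1|\big),\qquad 0<\theta\le\tfrac12.
\end{equation}
Fix $\theta\le\frac1{16}$ with $C\theta\le\frac14$, and put $\kappa=\frac12\theta^{3/2}$. If $\eta$ is small, we claim that
\[
e(r)\le\kappa|v_r|,\qquad |v_r|\ge r^{1/4}|v_1|,\qquad r=1,\theta,\theta^2,\ldots.
\]
This holds for $r=1$. If it holds for $r$, then $|v_s-v_r|\le\theta^{-3/2}e(r)\le\frac12|v_r|$ for $s\in[\theta r,r]$. Thus, $v_s\ne0$ and $|v_{\theta r}|\ge\frac12|v_r|\ge(\theta r)^{1/4}|v_1|$. By~\eqref{decay},
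\[
e(\theta r)\le\big(\tfrac\kappa4+3C\theta^{-3/2}\eta\big)|v_r|\le\tfrac\kappa2|v_r|\le\kappa|v_{\theta r}|.
\]
This proves the claim and the lemma for $r>0$. If $v(0)$ were zero, smoothness would give $|v_r|=O(r)$, contrary to the claim.
\end{proof}

\subsection{Convergence}

In a coordinate chart, write $B_{n,r}(x)$ for the mean of $B_n$ over $x+D_r$, with $B_{n,0}=B_n$.

\begin{proposition}\label{prop_conv}
Suppose that $Y_n\to Y$ locally uniformly, that $A_n$ is a smooth Yang--Mills connection for $Y_n$, and that $A_n\to A$ weakly in $H^1_{\rm loc}$.
\begin{enumerate}
\item The fields $B_n$ are bounded in $L^{12}_{\rm loc}$ and converge to $B$ in $L^3_{\rm loc}$. The limit $A$ is weakly Yang--Mills.
\item If $A$ is smooth, every sufficiently small $Y$-normal coordinate ball $U$ has the following property. Let $\mathcal K\subset\overline U\times\mathbb R^3$ be compact, with $\langle\xi,B(x)\rangle\ne0$ for $(x,\xi)\in\mathcal K$. Then, for all small $r_0>0$ and all $n\ge n(r_0)$,
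\[
\langle\xi,B_{n,r}(x)\rangle\ne0,\qquad(x,\xi)\in\mathcal K,~r\in[0,r_0].
\]
\item If $A$ is smooth and positive on $\Sp$, then $A_n$ is positive for large~$n$.
\end{enumerate}
\end{proposition}

\begin{proof}
On a small normal coordinate ball, $|\sigma_n-I|\le\eta$ for large~$n$. Lemma~\ref{lem_L12} gives the $L^{12}$ bound, so the right-hand side of~\eqref{divcurl} is locally bounded in~$L^4$. Since $A_n\to A$ in $L^4_{\rm loc}$, we have $B_n\to B$ weakly in $L^2_{\rm loc}$. By the div-curl lemma, the components $v^n=\langle\xi,B_n\rangle$ satisfy $\langle\sigma_nv^n,v^n\rangle\to\langle\sigma v,v\rangle$ as distributions. Hence, $B_n\to B$ strongly in $L^2_{\rm loc}$ and, by interpolation, in $L^3_{\rm loc}$. The equation $d_{A_n}B_n=0$ passes to the limit.

For statement~2, apply Lemma~\ref{lem_nonzero} to $v(z)=\langle\xi,B_n(x+r_0z)\rangle$. The $L^4$-norms in its hypothesis are at most $Cr_0^{1/4}$. For $n\ge n(r_0)$, the $L^2$-norm is at most $Cr_0$, while $|v_1|$ is bounded below uniformly on~$\mathcal K$.

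For statement~3, take $\mathcal K=\overline U\times\mathbb S^2$. Then $B_{n,r}$ is invertible for all $r\in[0,r_0]$, and $B_{n,r_0}$ is uniformly close to~$B$. Therefore, $\det B_n>0$ on $U$. Finitely many such balls cover~$\Sp$.
\end{proof}

\section{Uniqueness for the round metric}\label{sec_round}

We use a circle to denote the traceless part of a tensor with respect to~$Y$.

\begin{theorem}\label{thm_round}
Suppose that $X(g)=Y$, and write $g=Y(P\cdot,P\cdot)$ with $P$ positive-definite and $Y$-symmetric. Then
\[
\|P^\circ\|_{L^2(Y)}\le\|\Ric(Y)^\circ\|_{L^2(Y)}.
\]
If $Y=g_0$, then $g=g_0$.
\end{theorem}

The proof rests on an identity of Obata type. We need it for degenerate connections as well. Let $A$ be a smooth Yang--Mills connection for~$Y$. Assume that, on some open set, $B=RP$, where $R:(T\Sp,Y)\to V$ is a smooth orientation-preserving isometry and $P$ is symmetric. (A similar polar gauge is used in dimension four in~\cite{Liu}.) Identify $V$ with $T\Sp$ by $R$ and write $A=\nabla+a$, where $\nabla$ is the Levi-Civita connection of~$Y$. Define the 2-form
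\begin{equation}\label{omega}
\omega(u,v)=\langle P^\circ u,av\rangle-\langle P^\circ v,au\rangle.
\end{equation}
At a given point, choose a positively oriented orthonormal basis with $Pv_i=b_iv_i$. Set $a_i=av_i$ and $a_{ij}=\langle a_i,v_j\rangle$.

\begin{lemma}\label{lem_identity}
We have $d\omega=\big(|P^\circ|^2+\langle P^\circ,\Ric(Y)\rangle+\frac13Q\big)\,d\mu(Y)$, where
\[
Q=\cyc\Big(b_3(a_{11}-a_{22})^2+b_3(a_{12}+a_{21})^2+b_1a_{12}^2+b_2a_{21}^2\Big).
\]
In particular, if $Y=g_0$ and $P\ge0$, then $d\omega\ge0$. If, in addition, $P$ is nowhere zero and $d\omega\equiv0$, then $P=I$.
\end{lemma}

\begin{proof}
Put $K=-\mathcal E(Y)$ and $\psi=\frac13\tr P$. The definition of $B$, the Yang--Mills equation and the Bianchi identity become
\begin{align}
(d^\nabla a)(v_1,v_2)&=(K-P)v_3-a_1\times a_2\quad\text{(and cyclically)},\label{e1}\\
(\nabla_iP)v_j-(\nabla_jP)v_i&=b_i\,a_j\times v_i-b_j\,a_i\times v_j,\label{e2}\\
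\textstyle\sum_i(\nabla_iP)v_i&=-\textstyle\sum_ib_i\,a_i\times v_i.\label{e3}
\end{align}
Pair~\eqref{e2} for $(i,j)=(1,2)$ with $v_3$ and sum cyclically. Since $P$ is symmetric,
\begin{equation}\label{twist}
\cyc(b_1+b_2)a_{33}=0.
\end{equation}
Next, pair~\eqref{e2} for $j=3$ with $v_i$ and sum over~$i$. The result is $(\dv P)(v_3)-3\,d\psi(v_3)=-b_3(a_{12}-a_{21})$. By~\eqref{e3}, $(\dv P)(v_3)=b_1a_{12}-b_2a_{21}$. Consequently,
\begin{equation}\label{dpsi}
3\,d\psi(v_3)=(b_1+b_3)a_{12}-(b_2+b_3)a_{21}.
\end{equation}

Now $d\omega=\langle d^\nabla P\wedge a\rangle-d\psi\wedge\langle I\wedge a\rangle-\langle P^\circ\wedge d^\nabla a\rangle$. Let $c_3=a_{11}a_{22}-a_{12}a_{21}$, and define $c_1,c_2$ cyclically. By~\eqref{e2} and~\eqref{e1}, the three terms, with their signs, take the values
\[
-2\cyc b_3c_3,\qquad\cyc d\psi(v_3)(a_{12}-a_{21}),\qquad\langle P^\circ,P-K\rangle+\cyc(b_3-\psi)c_3
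\]
on $(v_1,v_2,v_3)$. Since $K^\circ=-\Ric(Y)^\circ$, it remains to check that
\[
Q=\cyc\Big(3\,d\psi(v_3)(a_{12}-a_{21})-(b_1+b_2+4b_3)(a_{11}a_{22}-a_{12}a_{21})\Big).
\]
By~\eqref{dpsi}, the terms on the right containing $a_{12}$ and $a_{21}$ add up to $b_1a_{12}^2+b_2a_{21}^2+b_3(a_{12}+a_{21})^2$. To the diagonal terms, add the left-hand side of~\eqref{twist} multiplied by $\tr a$. The coefficient of $b_3$ in their sum is then
\[
(a_{11}+a_{22}+a_{33})(a_{11}+a_{22})-4a_{11}a_{22}-a_{22}a_{33}-a_{33}a_{11}=(a_{11}-a_{22})^2.
\]
This proves the identity.

Under the last set of hypotheses, $P^\circ=0$ and $Q=0$, with $b_1=b_2=b_3>0$. Together with~\eqref{twist}, this gives $a\equiv0$. Then $P=K=I$ by~\eqref{e1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_round}]
Apply Lemma~\ref{lem_identity} on all of $\Sp$ to the Levi-Civita connection of~$g$. The integral of $d\omega$ vanishes and $Q\ge0$, so the estimate follows from the Cauchy--Schwarz inequality. If $Y=g_0$, then $d\omega\equiv0$ and $P=I$.
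\end{proof}

\section{Existence and uniqueness near the round metric}\label{sec_main}

\begin{theorem}\label{thm_main}
There is $\epsilon>0$ such that, for every symmetric $(0,2)$-tensor field $Y$ on $\Sp$ with
\[
(1-\epsilon)g_0\le Y\le(1+\epsilon)g_0,
\]
exactly one Riemannian metric $g$ satisfies $X(g)=Y$.
\end{theorem}

The proof occupies this section. The main task is to identify the limit of an arbitrary sequence of solutions as $Y$ tends to~$g_0$. Theorem~\ref{thm_round} does not suffice, because $\det B$ may vanish in the limit.

\subsection{A priori estimates}

\begin{proposition}\label{prop_cpt}
Let $Y_n$ converge uniformly to a metric $Y$ on $\Sp$, and let $X(g_n)=Y_n$. Along a subsequence, the diameters of $g_n$ are bounded, and their Levi-Civita connections are gauge equivalent to $A+a_n$ with $d_A^*a_n=0$ and $\|a_n\|_{H^1}\to0$. Here, $A$ is a smooth non-flat Yang--Mills connection for $Y$ with $\det B\ge0$.
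\end{proposition}

\begin{proof}
Norms, distances and balls $D(x,r)$ refer to~$Y$.

\vspace{5pt}\noindent\textit{Step 1.}
Suppose that $E_n=\|F_n\|^2_{L^2}$ tends to infinity along a subsequence. Then there are $\rho_n\to0$ such that
\[
\max_{x\in\Sp}\ \rho_n\int_{D(x,\rho_n)}|F_n|^2=\epsilon_0.
\]
Rescale $D(x,\rho_n)$ to unit size. By (G1) and Lemma~\ref{lem_L12}, the rescaled curvature is bounded in $L^{12}(D_{1/2})$. H\"older's inequality on $D(x,\rho_n/2)$ and the Cauchy--Schwarz inequality on its complement give
\[
\int_{\Sp}\frac{|B_n|}{\dist(x,\cdot)^2}\le C\big(\rho_n^{-1}+\rho_n^{-1/2}E_n^{1/2}\big),\qquad x\in\Sp.
\]
A $g_n$-distance function $u$ satisfies $|du|\le|B_n|$. By Green's representation formula, a constant multiple of the integral above bounds the difference between $u(x)$ and the mean of~$u$. We thus have a bound for $\diam(g_n)$. Petrunin's theorem~\cite{Pe}, after scaling, states that $\int S(g)\,d\mu(g)\le C\diam(g)$ on a closed three-manifold of nonnegative sectional curvature. Using~\eqref{energy}, we obtain
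\[
\rho_nE_n\le C\rho_n\diam(g_n)\le C\big(1+(\rho_nE_n)^{1/2}\big).
\]
Therefore, $\rho_nE_n$ is bounded.

\vspace{5pt}\noindent\textit{Step 2.}
Rescale by $\rho_n^{-1}$ about points where the maximum is attained. The rescaled energies are bounded by Step~1. By (G1), (G2) and Proposition~\ref{prop_conv}, a subsequence converges to a smooth Yang--Mills connection on Euclidean $\mathbb R^3$ with finite energy and $\int_{D_1}|B|^2=\epsilon_0$. The tensor $\langle B\partial_i,B\partial_j\rangle-\frac12|B|^2\delta_{ij}$ is divergence-free and has trace $-\frac12|B|^2$. Test it against $\chi(x/r)x$, where $\chi$ is a cut-off function, and let $r\to\infty$. This gives $B=0$, a contradiction.

\vspace{5pt}\noindent\textit{Step 3.}
Thus, $E_n$ is bounded. By (G1), (G2) and Proposition~\ref{prop_conv}, a subsequence converges weakly to a smooth Yang--Mills connection $A$, with $B_n\to B$ in~$L^3$. Hence, $\det B\ge0$ and $\|F_n\|_{L^2}\to\|F\|_{L^2}$. The $L^{12}$ bound on $B_n$ bounds $\diam(g_n)$ as in Step~1. Pass to the gauge in (G3). There, $F_n\to F$ weakly, and so strongly, in $L^2$, while $a_n\to0$ in~$L^4$. It follows that $d_Aa_n=F_n-F-a_n\times a_n\to0$ in~$L^2$. As $d_A^*a_n=0$, we conclude that $a_n\to0$ in~$H^1$.

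\vspace{5pt}\noindent\textit{Step 4.}
If $A$ is flat, we may take it to be the product connection. Testing the Yang--Mills equation against $a_n$ shows that $F_n$ is $L^2(Y_n)$-orthogonal to $F_n+a_n\times a_n$. Thus, $\|F_n\|_{L^2}\le C\|a_n\|_{L^4}^2$. Since $\Sp$ has no harmonic 1-forms,
\[
\|a_n\|_{H^1}\le C\|da_n\|_{L^2}\le C\|a_n\|_{H^1}^2.
\]
Then $a_n=0$ for large $n$, which is impossible because $g_n$ is not flat.
\end{proof}

\subsection{The degenerate set of the limit}

In this subsection, $Y=g_0$ and $A$ is the limit from Proposition~\ref{prop_cpt}. We choose smooth representatives $A_n\to A$. Define
\[
Z=\{x\in\Sp\,|\,\operatorname{rank}B(x)\le1\},\qquad Z_0=\{x\in\Sp\,|\,B(x)=0\}.
\]
Thus, $Z$ is the zero set of the cofactor matrix $\cof B$. By (G2), the functions $\det B$ and $|\cof B|^2$ are real-analytic. Lemma~\ref{lem_Hess} then shows that $\det B>0$ almost everywhere.

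\begin{lemma}\label{lem_dim}
The analytic set $Z$ has dimension at most~1. Its $\delta$-neighbourhood has volume $O(\delta^2)$.
\end{lemma}

\begin{proof}
The metrics $g_n$ have positive Ricci curvature and bounded diameter. They therefore satisfy the Poincar\'e inequality $\inf_c\int|f-c|\,d\mu(g_n)\le C\int|df|_{g_n}d\mu(g_n)$ with a uniform constant; see~\cite{Bu}. Relative to $d\mu(g_0)$, the densities of $d\mu(g_n)$ and $|df|_{g_n}d\mu(g_n)$ are $\det B_n$ and $|(\cof B_n)\nabla f|$, computed with respect to~$g_0$. Convergence in $L^3$ yields
\[
\inf_{c\in[0,1]}\int_{\Sp}|f-c|\det B\le C\int_{\Sp}|\cof B||df|
\]
for every Lipschitz function $f:\Sp\to[0,1]$. Let $\Omega$ be a component of $\Sp\setminus Z$, and take $f=\mathbf 1_\Omega\min\{1,\dist(\cdot,Z)/\delta\}$. Since $|\cof B|\le C\dist(\cdot,Z)$ and $Z$ has measure zero, the right-hand side tends to~0 with~$\delta$. Hence, $\Omega$ has full measure, and $\Sp\setminus Z$ is connected.

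A compact real-analytic set of dimension~2 carries a nonzero class in $H_2(\,\cdot\,;\mathbb Z_2)$; see~\cite{BH}. By Alexander duality, it disconnects~$\Sp$. Thus, $\dim Z\le1$, and $Z$ is a finite union of points and arcs of finite length.
\end{proof}

Write $Bv_i=b_if_i$, where both bases are orthonormal and positively oriented and $b_1\ge b_2\ge b_3\ge0$. Outside $Z$, the map $B+\cof B$ has positive determinant, and its orthogonal polar factor $R$ takes $v_i$ to~$f_i$. Hence, $B=RP$ on $\Sp\setminus Z$ with $R$ smooth and $P\ge0$. Let $a$ and $\omega$ be as in Section~\ref{sec_round}.

\begin{lemma}\label{lem_sing}
The function $|a|$ is integrable on $\Sp\setminus Z$. Every point of $Z\setminus Z_0$ lies in a ball $U$ such that $\omega-\alpha\wedge d\vartheta$ is bounded on $U\setminus Z$. Here, $\alpha$ is a smooth 1-form on $U$, and $\vartheta:U\setminus Z\to\mathbb R$ is a smooth single-valued function with $d\vartheta\in L^1$.
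\end{lemma}

\begin{proof}
\textit{Step 1.}
In a real-analytic gauge near a closed coordinate cube, the entries of $R$ are bounded subanalytic functions. On segments parallel to the axes, the number of their intervals of monotonicity is uniformly bounded; see~\cite{DM}. By Fubini's theorem, their first derivatives are integrable. So is $|a|$.

\vspace{5pt}\noindent\textit{Step 2.}
On a small closed ball $\overline U$ about a point of $Z\setminus Z_0$, we have $b_1>b_2$. Thus, $b_1$, $v_1$ and $f_1$ can be chosen smooth. Identify $v_1^\perp$ and $f_1^\perp$ with $\mathbb C$ by smooth oriented orthonormal frames. Outside $Z$, the map $R:v_1^\perp\to f_1^\perp$ is multiplication by some $e^{i\vartheta}$, with $\vartheta$ defined modulo~$2\pi$. It follows that $a-d\vartheta\otimes v_1$ is bounded, and $d\vartheta\in L^1$. The function $(b_2+b_3)e^{i\vartheta}$ is twice the complex-linear part of $B|_{v_1^\perp}$, so it is smooth on~$\overline U$. Consequently, $(b_2+b_3)\,d\vartheta$ is bounded. Since $P^\circ v_1=\frac13(2b_1-b_2-b_3)v_1$, formula~\eqref{omega} shows that $\omega-\alpha\wedge d\vartheta$ is bounded for $\alpha=\frac23b_1v_1^\flat$.

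\vspace{5pt}\noindent\textit{Step 3.}
It remains to prove that $e^{i\vartheta}$ has winding number~0 along each loop $\gamma$ in $U\setminus Z$. After a perturbation, $\gamma$ is real-analytic and meets $\{\det B=0\}$ only finitely many times. We can then pick a constant unit vector $\zeta\in\mathbb C\simeq v_1^\perp$ with $\langle P\zeta,\zeta\rangle>0$ along~$\gamma$. Set $\xi(t)=e^{i\vartheta(\gamma(t))}\zeta\in f_1^\perp$.

Call a continuous $V$-valued 1-form $T$ on $\overline U$ \emph{admissible} if $\langle f_1,T\rangle$ vanishes nowhere on $\overline U$ and the covectors $\langle f_1,T\rangle$ and $\langle\xi(t),T\rangle$ are linearly independent at each $\gamma(t)$. The quotient of $T^*\Sp|_{\overline U}$ by the line spanned by $\langle f_1,T\rangle$ is an oriented plane bundle over a ball. Hence, the image of $\langle\xi,T\rangle$ in it has a winding number $w(T)$ along $\gamma$, invariant under admissible homotopies.

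The form $B$ is admissible, and the image in question is $P\zeta$. Thus, $w(B)=0$. On the other hand, $\det B_n>0$ on all of $\overline U$, so $B_n$ induces an orientation-preserving isomorphism between $f_1^\perp$ and the quotient bundle. Therefore, $w(B_n)$ is the winding number of~$e^{i\vartheta}$. Apply Proposition~\ref{prop_conv} to
\[
\mathcal K=\{(x,f_1(x))\,|\,x\in\overline U\}\cup\{(\gamma(t),f_1(\gamma(t))\cos s+\xi(t)\sin s)\,|\,s,t\in\mathbb S^1\}.
\]
For small $r_0$ and large $n$, the forms $B_{n,r}$ are admissible for all $r\in[0,r_0]$. Also, $B_{n,r_0}$ is so close to $B$ that the segment between them consists of admissible forms. We conclude that $w(B_n)=w(B)=0$.
\end{proof}

\begin{lemma}\label{lem_limit}
The connection $A$ is gauge equivalent to~$A_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_identity}, $d\omega\ge0$ on $\Sp\setminus Z$. Moreover, $|\omega|\le C|B||a|$ is integrable. We claim that
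\begin{equation}\label{Stokes}
\int_{\Sp\setminus Z}\chi\,d\omega=-\int_{\Sp\setminus Z}d\chi\wedge\omega
\end{equation}
for every smooth $\chi\ge0$ that vanishes near~$Z_0$. Using a partition of unity, we may assume that $\chi$ is supported in a ball $U$ from Lemma~\ref{lem_sing}. Let $\beta_\delta$ be the function $\dist(\cdot,Z)/\delta-1$ truncated to $[0,1]$. By Lemma~\ref{lem_dim}, $\|d\beta_\delta\|_{L^1}=O(\delta)$. Stokes's theorem gives
\[
\int\chi\beta_\delta\,d\omega+\int\beta_\delta\,d\chi\wedge\omega=-\int\chi\,d\beta_\delta\wedge\omega=\int\beta_\delta\,d(\chi\alpha)\wedge d\vartheta+O(\delta).
\]
To obtain~\eqref{Stokes} as $\delta\to0$, we need $\int d(\chi\alpha)\wedge d\vartheta=0$. If $\vartheta_M$ is the truncation of $\vartheta$ to $[-M,M]$, then
\[
\int\beta_\delta\,d(\chi\alpha)\wedge d\vartheta_M=-\int\vartheta_M\,d\beta_\delta\wedge d(\chi\alpha)=O(M\delta).
\]
Let $\delta\to0$ and then $M\to\infty$. The claim follows by dominated convergence.

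Now choose $\chi$ to equal~1 outside the $\delta$-neighbourhood of $Z_0$, with $|d\chi|\le C/\delta$. In that neighbourhood, $|B|\le C\delta$. The right-hand side of~\eqref{Stokes} is thus bounded by a constant times the integral of $|a|$ over the neighbourhood, which tends to~0. Therefore, $d\omega\equiv0$, and $P=I$ on $\Sp\setminus Z$ by Lemma~\ref{lem_identity}. By continuity, $\langle B\cdot,B\cdot\rangle=g_0$ everywhere. Proposition~\ref{prop_YM} completes the proof.
\end{proof}

\subsection{The global problem}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The quantity $E_Y(A_0+a)=\int\langle F\wedge*_YF\rangle$ is a continuous polynomial in $a\in H^1$, linear in $*_Y\in C^0$. At $(g_0,0)$, its Hessian on $\mathfrak S$ is a compact perturbation of a coercive form, so Lemma~\ref{lem_Hess} makes it invertible. By the implicit function theorem, there is a neighbourhood of~0 in $\mathfrak S$ that contains exactly one critical point $a(Y)$ of $E_Y(A_0+\cdot)|_{\mathfrak S}$ whenever $Y$ is $C^0$-close to~$g_0$. Moreover, $a(Y)\to0$ as $Y\to g_0$.

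The operator $d_0^*d_0:H^2\to L^2$ is invertible. So is $d_0^*d_A$ for $A$ close to $A_0$ in $H^1$, which gives $H^1=\mathfrak S\oplus d_A(H^2)$. The differential of $E_Y$ at $A$ vanishes on the second summand by gauge invariance. Hence, $A_0+a(Y)$ is a Yang--Mills connection.

Suppose that the theorem fails for a sequence $Y_n$ converging uniformly to~$g_0$. By (G2) and Proposition~\ref{prop_conv}, $A_0+a(Y_n)$ is gauge equivalent to a smooth positive connection for large~$n$. It thus gives a solution of $X(g)=Y_n$, and there must be a different solution~$g_n$. By Proposition~\ref{prop_cpt} and Lemma~\ref{lem_limit}, along a subsequence, the Levi-Civita connection of $g_n$ is gauge equivalent to $A_0+a_n$ with $a_n\to0$ in~$\mathfrak S$. Then $a_n=a(Y_n)$ for large~$n$. The two solutions coincide, a contradiction.
\end{proof}

\section{Non-uniqueness for $SO(3)$-invariant metrics}

\begin{theorem}\label{thm_many}
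Given $N\in\mathbb N$ and $\epsilon>0$, there is an $SO(3)$-invariant metric $Y$ on $\Sp$ with $\|Y-g_0\|_{H^{3/2}}<\epsilon$ such that~\eqref{PXC} has at least $N$ solutions with pairwise distinct total scalar curvatures. In particular, no two of them are isometric.
\end{theorem}

Since $H^s$ embeds in $C^0$ for $s>\frac32$, Theorems~\ref{thm_main} and~\ref{thm_many} have the following consequence.

\begin{cor}
The assertion of Conjecture~\ref{conj} holds for all metrics $Y$ in some $H^s$-neighbourhood of $g_0$ if and only if $s>\frac32$.
\end{cor}

We use the reduction to an ODE from~\cite[Lemma~6.3]{BP}. Let $Y=dr^2+y(r)^2g_{\mathbb S^2}$, $r\in[0,L]$, be a smooth metric on~$\Sp$. Suppose that
\begin{equation}\label{ODE}
l''=\frac{l^3-l}{y^2},\qquad l(0)=-1,\qquad l(L)=1.
\end{equation}
Assume also that $l'>0$ on $(0,L)$ and that $l$ has a smooth even extension with $l''\ne0$ at each endpoint. Then $g=(1-l^2)^2y^{-4}dr^2+(l')^2g_{\mathbb S^2}$ is a smooth solution of~\eqref{PXC}. By~\eqref{energy}, its total scalar curvature is $16\pi J(l)$, where
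\[
J(l)=\int_0^L\Big((l')^2+\frac{(1-l^2)^2}{2y^2}\Big)dr.
\]
The ODE in~\eqref{ODE} is the Euler--Lagrange equation of~$J$.

Fix a smooth function $y_*:[0,7]\to[\frac1{20},1]$ equal to $\frac1{20}$ on $[0,2]\cup[5,7]$ and to~1 on $[3,4]$. We say that $Y$ has a \emph{bulge of size} $s$ if $y(r_0+st)=sy_*(t)$ for some $r_0$ and all $t\in[0,7]$.

\begin{lemma}\label{lem_bulge}
If $Y$ has a bulge of size $s$, then~\eqref{PXC} has a solution of the above form with $\frac1{40s}\le J(l)\le\frac5s$.
\end{lemma}

\begin{proof}
\textit{Step 1.}
Put $z_1=r_0+s$ and $z_2=r_0+6s$. Minimise $J$ over the functions $l\in H^1(0,L)$ with $l(0)=-1$, $l(L)=1$ and $l(z_1)\le0\le l(z_2)$. A minimiser exists by the direct method. Comparison with the function that passes linearly from $-1$ to~1 on $[r_0+3s,r_0+4s]$ shows that $J(l)\le5/s$.

Let $z\in[z_1,z_2]$ be a zero of~$l$. The Cauchy--Schwarz inequality gives $l^2\le\frac12$ when $|r-z|\le s/10$, so
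\[
J(l)\ge\frac18\int_{z-s/10}^{z+s/10}\frac{dr}{y^2}\ge\frac1{40s}.
\]
If $z$ were $z_1$ or $z_2$, the middle expression would be $10/s$. Thus, $l(z_1)<0<l(z_2)$ for every minimiser, and every minimiser solves~\eqref{ODE}.

Replacing $l$ by $-\min\{|l|,1\}$ on $[0,z]$ and by $\min\{|l|,1\}$ on $[z,L]$ produces another minimiser. For this one, uniqueness for ODEs gives $|l|<1$ on $(0,L)$. By~\eqref{ODE}, it is convex on $[0,z]$ and concave on $[z,L]$. Hence, $l'>0$ on $(0,L)$.

\vspace{5pt}\noindent\textit{Step 2.}
We check the conditions at $r=0$; the other endpoint is treated in the same way. The function $m=1+l$ satisfies $m''=(2+o(1))m/r^2$. Comparison with the supersolution $Cr^{7/4}$ shows that $u=m/r^2$ is $O(r^{-1/4})$. Moreover,
\[
u''+\frac4ru'=u\Big(\frac2{y^2}-\frac2{r^2}+\frac{r^2}{y^2}(r^2u^2-3u)\Big).
\]
The left-hand side is the Laplacian of $u$ as a radial function on~$\mathbb R^5$. Since $y$ is odd with $y'(0)=1$, the functions $y^{-2}-r^{-2}$ and $r^2y^{-2}$ are smooth near the origin of~$\mathbb R^5$. The right-hand side is $O(r^{-1/2})$ and so lies in~$L^6$. The bound on $u$ ensures that the equation holds weakly across the origin. Elliptic regularity shows that $u$ is smooth, and the strong maximum principle gives $u(0)>0$. Thus, $l=-1+r^2u$ is smooth and even with $l''(0)>0$.
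\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_many}]
In stereographic coordinates, choose a compactly supported smooth radial function $\chi$ with values in $[0,1]$, equal to~1 near~0. The functions $\chi(2^kx)$ all have the same homogeneous $H^{3/2}$-norm. The inner product of the $j$th and the $k$th tends to~0 as $|j-k|\to\infty$. Therefore, $\chi_n(x)=\frac1n\sum_{k=1}^n\chi(2^kx)$ tends to~0 in~$H^{3/2}$. Fix $n$ with $\|\chi_ng_0\|_{H^{3/2}}<\epsilon/2$.

Take an $SO(3)$-invariant metric $Y_*$ with bulges of sizes $300^{-k}$, $k=1,\ldots,N$. After a radial diffeomorphism, they all lie in a ball on which $\chi_n=1$. For small $\tau>0$, the metric
\[
Y=(1-\chi_n)g_0+\tau^2\chi_nY_*
\]
satisfies $\|Y-g_0\|_{H^{3/2}}<\epsilon$ and has bulges of sizes $s_k=300^{-k}\tau$. The intervals $[\frac1{40s_k},\frac5{s_k}]$ are disjoint, so Lemma~\ref{lem_bulge} gives the required solutions.
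\end{proof}

One cannot take $N=\infty$ in Theorem~\ref{thm_many}.

\begin{proposition}
For every metric $Y$ on $\Sp$, the total scalar curvatures of the solutions to~\eqref{PXC} form a finite set.
\end{proposition}

\begin{proof}
Otherwise, formula~\eqref{energy} and Proposition~\ref{prop_cpt} give Yang--Mills connections with pairwise distinct energies that converge in $H^1$ to a Yang--Mills connection~$A$. R{\aa}de's \L ojasiewicz inequality~\cite{Ra} states that $|E_Y(A')-E_Y(A)|^\theta\le C\|d_{A'}^*F_{A'}\|_{H^{-1}}$ for some $\theta\in(0,1)$ and all $A'$ close to $A$ in~$H^1$. Thus, the energies are eventually constant, a contradiction.
\end{proof}

\section{Non-uniqueness for ellipsoids}

For $c\in(0,1]$, let $g_c$ be the metric of the ellipsoid $x_1^2+x_2^2+c^{-2}(x_3^2+x_4^2)=1$, transferred to $\Sp$ by the Gauss map. The tensor field $Y_c=X(g_c)$ is invariant under $G=O(2)\times O(2)$.

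\begin{theorem}\label{thm_circle}
For some $c\in(0,1)$, the equation $X(g)=Y_c$ has a solution that is not invariant under $SO(2)\times\{1\}$. Its images under this group form an uncountable family of distinct solutions.
\end{theorem}

We use the coordinates $x=(e^{i\theta_1}\sin s,e^{i\theta_2}\cos s)$, $s\in[0,\frac\pi2]$, and denote by $e_j$ the unit vector along~$\partial_{\theta_j}$. The ellipsoid has support function $h_c=(\sin^2s+c^2\cos^2s)^{1/2}$. The differential of its inverse Gauss map is the positive-definite symmetric endomorphism $W_c=\nabla^2h_c+h_cI$. Thus, $g_c=g_0(W_c\cdot,W_c\cdot)$, and the Gauss equation gives $Y_c=g_0(W_c\cdot,\cdot)/\det W_c$. It follows that $*_{Y_c}F=(*_{g_0}F)W_c$ and
\begin{equation}\label{Ec}
E_{Y_c}(A)=\int_{\Sp}\langle(*_{g_0}F)W_c,*_{g_0}F\rangle\,d\mu(g_0).
\end{equation}
Since $d_0W_c=0$, the connection $A_0$ is a positive Yang--Mills connection for every $Y_c$. Let $q_c(a)$ be the coefficient of $t^2$ in $E_{Y_c}(A_0+ta)$.

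The group $G$ acts on connections on $(T\Sp,g_0)$, preserving $A_0$, $\mathfrak S$ and $E_{Y_c}$. Let $\Gamma\subset G$ be generated by the second factor and the reflection $\theta_1\mapsto-\theta_1$. We will find a bifurcation from $A_0$ among the $\Gamma$-invariant connections.

\begin{lemma}\label{lem_G}
If $a\ne0$ is smooth and $G$-invariant, then $q_c(a)>0$ for all $c\in(0,1]$.
\end{lemma}

\begin{proof}
Invariance under the two reflections shows that a $G$-invariant connection has just two independent coefficients in the frame $\{\partial_s,e_1,e_2\}$. They are given by $\nabla_{\partial_{\theta_1}}e_1=-u_1(s)\partial_s$ and $\nabla_{\partial_{\theta_2}}e_2=u_2(s)\partial_s$. For $A_0+ta$, we have $u_1=\cos s+tp_1$ and $u_2=\sin s+tp_2$, where $p_1$ and $p_2$ vanish at both endpoints. Write the eigenvalues of $W_c$ in this frame as $\rho$, $f_1/\sin s$ and $f_2/\cos s$. Then $f_1(s)=\int_0^s\rho\cos\tau\,d\tau$ and $f_2(s)=\int_s^{\pi/2}\rho\sin\tau\,d\tau$. By~\eqref{Ec},
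\[
\frac{E_{Y_c}}{4\pi^2}=\int_0^{\pi/2}\Big(\frac{f_2(u_1')^2}{\sin s}+\frac{f_1(u_2')^2}{\cos s}+\frac{\rho u_1^2u_2^2}{\sin s\cos s}\Big)ds,
\]
and therefore
\[
\frac{q_c(a)}{4\pi^2}=\int_0^{\pi/2}\Big(\frac{f_2(p_1')^2}{\sin s}+\frac{f_1(p_2')^2}{\cos s}+\rho\,\frac{(p_1\sin s+p_2\cos s)^2}{\sin s\cos s}+2\rho p_1p_2\Big)ds.
\]
Fubini's theorem and the Cauchy--Schwarz inequality give
\[
\int_0^{\pi/2}\frac{f_2(p_1')^2}{\sin s}\,ds=\int_0^{\pi/2}\rho(\tau)\sin\tau\int_0^\tau\frac{(p_1')^2}{\sin s}\,ds\,d\tau\ge\int_0^{\pi/2}\frac{\rho p_1^2\sin\tau}{1-\cos\tau}\,d\tau\ge\int_0^{\pi/2}\rho p_1^2\,d\tau.
\]
The last inequality is strict unless $p_1=0$. The same estimate holds for the term with $p_2'$. Hence, $q_c(a)>4\pi^2\int\rho(p_1+p_2)^2\ge0$.
\end{proof}

\begin{lemma}\label{lem_Gamma}
There is a smooth $\Gamma$-invariant $a$ such that $q_c(a)<0$ for all small~$c$.
\end{lemma}

\begin{proof}
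As $c\to0$, the function $h_c$ tends uniformly to $\sin s$. Therefore, $W_c$ tends to $(\sin s)^{-1}e_1\otimes e_1$ as a distribution. For a smooth connection, \eqref{Ec} yields
\begin{equation}\label{E0}
\lim_{c\to0}E_{Y_c}(A)=\int\frac{|F(\partial_s,\partial_{\theta_2})|^2}{\cos s}\,ds\,d\theta_1\,d\theta_2.
\end{equation}
The set $\{s<\frac\pi2\}$ is the product of an open hemisphere $D$ and a circle. Away from the centre, identify $TD$ with $\mathbb C$ so that $\partial_s=1$ and $e_1=i$. A 1-form $\nu$ and a vector field $\phi$ on $D$ define a metric connection as follows. In directions tangent to $D$, it is $\nabla^D+i\nu$ on $TD$ and keeps $e_2$ parallel. In the remaining direction, $\nabla_{\partial_{\theta_2}}e_2=\phi$, and $\nabla_{\partial_{\theta_2}}u=-\langle u,\phi\rangle e_2$ for vector fields $u$ on~$D$. We have $|F(\partial_s,\partial_{\theta_2})|=|\partial_s\phi+i\nu(\partial_s)\phi|$, and $A_0$ corresponds to $\nu=0$ and $\phi=\sin s$.

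Fix a smooth function $\chi(s)$ equal to~1 on $[0,1]$ and to~0 near $\frac\pi2$. Given $k\in C_c^\infty(0,1)$, define $A_0+ta$ by
\[
\nu=tk(s)\sin\theta_1\,ds,\qquad\phi=\sin s+t\chi(s)e^{-i\theta_1}.
\]
The field $e^{-i\theta_1}$ is obtained by radial parallel transport from the centre of~$D$. Hence, $a$ is smooth, and it is $\Gamma$-invariant. Expanding~\eqref{E0} in $t$, we find
\[
\lim_{c\to0}\frac{q_c(a)}{4\pi^2}=\int_0^{\pi/2}\frac{(\chi')^2+\frac12k^2\sin^2s+k\cos s}{\cos s}\,ds.
\]
Take $k=-\beta\cos s/\sin^2s$ with $\beta\in C_c^\infty(0,1)$ and $0\le\beta\le1$. The numerator is then at most $(\chi')^2-\frac12\beta\cot^2s$. Because $\cot^2s$ is not integrable at~0, the integral is negative for a suitable~$\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_circle}]
Consider $E_{Y_c}(A_0+\cdot)$ on the fixed subspace $\mathfrak S^\Gamma$. Its Hessian at~0 is a compact perturbation of a coercive form and depends analytically on~$c$. Reflections take the variation $I$ to $-I$, since they reverse the cross product. Thus, $\mathfrak S^\Gamma$ is orthogonal to $I$, and the Hessian is positive-definite for $c=1$ by Lemma~\ref{lem_Hess}. The analytic Fredholm theorem shows that it is invertible outside a discrete set of values of~$c$. Projection to $\mathfrak S$ along the image of $d_0$ commutes with $\Gamma$ and does not change~$q_c$. Lemma~\ref{lem_Gamma} therefore gives $c_0$ at which the Hessian is invertible and has positive Morse index.

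For a smooth path of functionals with a common critical point and such Hessians, invertible at the endpoints, a change of Morse index forces bifurcation; see~\cite{FPR}. We obtain $c_n\to c_*\in[c_0,1)$ and nonzero critical points $a_n\to0$ of $E_{Y_{c_n}}(A_0+\cdot)$ in~$\mathfrak S^\Gamma$. Averaging over $\Gamma$ shows that they are critical in~$\mathfrak S$. As in the proof of Theorem~\ref{thm_main}, $A_0+a_n$ is a positive Yang--Mills connection for $Y_{c_n}$ when $n$ is large.

A null vector of $q_{c_*}$ in $\mathfrak S^G$ solves the linearised Yang--Mills equation together with $d_0^*a=0$. It is smooth by elliptic regularity, so it vanishes by Lemma~\ref{lem_G}. The implicit function theorem shows that~0 is the only small critical point in $\mathfrak S^G$ for $c$ near~$c_*$. Hence, for large $n$, the orbit of $a_n$ under $SO(2)\times\{1\}$ is a circle of small elements of~$\mathfrak S$. By (G3), these give pairwise gauge inequivalent connections. Proposition~\ref{prop_YM} turns them into a circle of distinct solutions of $X(g)=Y_{c_n}$.
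\end{proof}

\end{document}
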